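\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tjac}[2]{(\tfrac{#1}{#2})}
\newcommand{\tops}[2]{\texorpdfstring{#1}{#2}}

\begin{document}

\title[The Legendre-$17$ vanishings]{A short proof of the periodic vanishings of the Legendre-$17$ signed partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $f:\mathbb{N}\to\{0,\pm1\}$, let $\fp(n,f)$ be the coefficient of $q^n$ in $\prod_{m\ge1}(1-f(m)q^m)^{-1}$. Daniels proved, using Rademacher-style series and twisted Dedekind sums, that $\fp(n,\tjac{\cdot}{17})$ and $\fp(n,-\tjac{\cdot}{17})$ each vanish on four residue classes modulo $34$. We derive both results from classical identities of Euler, Weierstrass and Winquist. Up to an even function of $q$, each generating function is a difference of two binary theta series divided by a series in $q^{17}$, and the vanishings come from the reflection $(X,Y)\mapsto(X,-Y)$.
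\end{abstract}

\maketitle

\section{Introduction}

Given $f:\mathbb{N}\to\{0,\pm1\}$, give the partition $x_1+\cdots+x_k$ the weight $f(x_1)\cdots f(x_k)$. The total weight of the partitions of $n$ is the \emph{$f$-signed partition number} $\fp(n,f)$, so that
\[
    \sum_{n\ge0}\fp(n,f)q^n=\prod_{m\ge1}(1-f(m)q^m)^{-1}\qquad(|q|<1).
\]

Daniels \cite{D:Legendre} began the study of these numbers when $f$ is a Legendre symbol, and showed in \cite{D:five} that $\fp(10j+2,\tjac{\cdot}{5})=\fp(10j+6,-\tjac{\cdot}{5})=0$ for $j\ge0$. In \cite{D:seventeen} he found the same phenomenon for the prime $17$. The main results of that paper are the following two theorems, in which $\chi=\tjac{\cdot}{17}$.

\begin{theorem}\label{thm:main}
If $n$ is odd and $1-24n$ is a quartic residue modulo $17$, that is, if $n\equiv17,19,25,27\pmod{34}$, then $\fp(n,\chi)=0$.
\end{theorem}

\begin{theorem}\label{thm:dagger}
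If $n$ is odd and $1-24n$ is a quadratic but not a quartic residue modulo $17$, that is, if $n\equiv11,15,29,33\pmod{34}$, then $\fp(n,-\chi)=0$.
\end{theorem}

The proofs in \cite{D:seventeen}, which are the only ones we know of, obtain exact series for $\fp(n,\pm\chi)$ by the circle method. The Kloosterman-type sums in those series are then shown to cancel by means of congruences for Dedekind sums and their twists.

Our proof is a short manipulation of $q$-series. Let
\[
    R(q)=\prod_{\chi(m)=1}(1-q^m)\qquad\text{and}\qquad N(q)=\prod_{\chi(m)=-1}(1-q^m),
\]
with $m$ running over positive integers. We show that the generating functions of $\fp(n,\chi)$ and $\fp(n,-\chi)$ differ from $-q^{-2}N(q)$ and $R(q)$, respectively, by even functions of $q$. This accounts for the condition that $n$ be odd. We also express $N$ and $R$ through sums over representations by $X^2+Y^2$, and the condition modulo $17$ then comes from the factorization $X^2+Y^2\equiv(X+4Y)(X-4Y)\pmod{17}$.

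The first of these facts is equivalent to the identity
\begin{equation}\label{eq:FG}
    \frac{1}{N(q)R(q^2)}-\frac{q^2}{R(q)N(q^2)}=1,
\end{equation}
which is due to Frye and Garvan \cite[\S1]{FG}. Their method is a computer calculation based on the valence formula. We do not assume \eqref{eq:FG}, but prove it by hand in Lemma \ref{lem:FG}. For the second fact, the closest earlier work we have seen is that of Daniels, Huber, McLaughlin and Ye on products of two quintuple products modulo a prime $p=m^2+n^2$. They obtain vanishing coefficients from $p$-dissections, which involve Winquist's product when $p\equiv5\pmod{12}$ \cite{DHMY1}, and also from involutions of lattices \cite{DHMY2}. (The bibliography of \cite{DHMY1} lists a further paper on products involving Legendre symbols, which we have not seen.) The use of Winquist's identity to dissect powers of Euler's product goes back to Winquist \cite{W}; see also \cite{H}.

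\medskip
\noindent\textbf{The structure of this paper.}
Section \ref{sec:notation} fixes notation and states the three classical identities that we use. Section \ref{sec:S} treats the binary theta series, and section \ref{sec:Phi} relates them to the generating functions. Theorems \ref{thm:main} and \ref{thm:dagger} are deduced in sections \ref{sec:main} and \ref{sec:dagger}.

\medskip
\noindent\textbf{The scope of this paper.}
Both theorems are proved in full, and no result of \cite{D:seventeen} is used. We do not recover the exact series found there, nor do we address the conjecture made there that $5$ and $17$ are the only primes with such vanishings.

\section{Notation and Definitions}\label{sec:notation}

Throughout, $0<|q|<1$ and $(x;t)_\infty=\prod_{i\ge0}(1-xt^i)$. We put
\[
    E=(q^{17};q^{17})_\infty,\qquad \theta(x)=(x;q^{17})_\infty(q^{17}/x;q^{17})_\infty,
\]
and $\theta(x_1,\dots,x_r)=\theta(x_1)\cdots\theta(x_r)$. For $\eps=\pm1$ and integers $j_i$, let
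\[
    [j_1,\dots,j_r]_\eps=\theta(\eps q^{j_1},\dots,\eps q^{j_r}).
\]
An omitted subscript always means $\eps=+1$. From the definition of $\theta$ we have
\begin{equation}\label{eq:rules}
    [17-j]_\eps=[j]_\eps,\qquad [17+j]=-q^{-j}[j],\qquad [0]=0.
\end{equation}

\begin{definition}
For $\eps=\pm1$, let
\begin{align*}
    R_\eps&=[1,2,4,8]_\eps, & A_\eps&=[2,6,7,8]_\eps, & C_\eps&=q\,[2,3,5,8]_\eps,\\
    N_\eps&=[3,5,6,7]_\eps, & B_\eps&=q^2[1,3,4,5]_\eps, & D_\eps&=q\,[1,4,6,7]_\eps.
\end{align*}
\end{definition}

Each column splits $\{1,\dots,8\}$ into two halves, whereby
\begin{equation}\label{eq:products}
    A_\eps B_\eps=C_\eps D_\eps=q^2R_\eps N_\eps\qquad\text{and}\qquad RN=(q;q)_\infty/E.
\end{equation}
The quartic residues modulo $17$ form the group $H=\{\pm1,\pm4\}$, with cosets $H$, $2H$, $3H$ and $6H$, and the quadratic residues are $H\cup2H=\{\pm1,\pm2,\pm4,\pm8\}$. Thus $R$ and $N$ are the products from the introduction, $RR_-=R(q^2)$, $NN_-=N(q^2)$, and
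\begin{equation}\label{eq:Phi}
    \Phi:=\sum_{n\ge0}\fp(n,\chi)q^n=\frac{1}{RN_-},\qquad
    \Phi^\dag:=\sum_{n\ge0}\fp(n,-\chi)q^n=\frac{1}{R_-N}.
\end{equation}
Lastly, $\psi$ and $\omega$ are the nontrivial Dirichlet characters modulo $4$ and $3$, respectively, and $\xi=\psi\omega$. Note that $\xi(-1)=1$.

\medskip
\noindent\textbf{Three classical identities.}
Euler's pentagonal number theorem states that
\begin{equation}\label{eq:Euler}
    \sum_{X\in\zz}\xi(X)q^{(X^2-1)/24}=2(q;q)_\infty.
\end{equation}
Weierstrass's three-term relation \cite[(11.4.3)]{GR} states that, for nonzero $x,y,u,v$,
\begin{equation}\label{eq:Weierstrass}
    \theta(xy,x/y,uv,u/v)-\theta(xv,x/v,uy,u/y)=\frac uy\,\theta(yv,y/v,xu,x/u).
\end{equation}
Winquist's identity \cite{W}, in its bilateral form and with base $q^{17}$, states that, for nonzero $x,y$,
\begin{multline}\label{eq:Winquist}
    E^2\,\theta(x,y,xy,x/y)=\sum_{i,j\in\zz}(-1)^{i+j}q^{17(3i^2+3i+3j^2+j)/2}\\
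    \times\big(x^{-3i}y^{-3j}-x^{-3i}y^{3j+1}-x^{1-3j}y^{-3i-1}+x^{3j+2}y^{-3i-1}\big).
\end{multline}

\section{Some lemmata on the series \tops{$S_j$}{Sj}}\label{sec:S}

\begin{definition}
For a residue class $j$ modulo $17$, let
\[
    S_j=\sum_{\substack{X,Y\in\zz\\ X+4Y\equiv j\ (\mathrm{mod}\ 17)}}\xi(XY)\,q^{(X^2+Y^2-2)/24}.
\]
\end{definition}

Only $X$ and $Y$ coprime to $6$ contribute, so $S_j$ is a power series in $q$.

\begin{lemma}\label{lem:symmetry}
One has $S_{hj}=S_j$ for all $h\in H$. Moreover, if $17\nmid jj'$ and $24\ell+2$ lies in the coset $jj'H$ modulo $17$, then the coefficient of $q^\ell$ in $S_j-S_{j'}$ is zero.
\end{lemma}

\begin{proof}
The rotation $(X,Y)\mapsto(-Y,X)$ preserves the summand and multiplies $X+4Y$ by $4$ modulo $17$. As $4$ generates $H$, the first assertion follows.

For the second, we may therefore multiply $j'$ by an element of $H$ and assume that $24\ell+2\equiv jj'\pmod{17}$. If $X^2+Y^2=24\ell+2$, then
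\[
    (X+4Y)(X-4Y)\equiv X^2+Y^2\equiv jj'\pmod{17},
\]
so $X+4Y\equiv j$ if and only if $X-4Y\equiv j'$. Hence the reflection $(X,Y)\mapsto(X,-Y)$, which also preserves the summand, matches the terms of degree $\ell$ in $S_j$ with those in $S_{j'}$.
\end{proof}

\begin{lemma}\label{lem:Sproducts}
One has
\begin{equation}\label{eq:Sproducts}
    S_3=E^2A,\qquad S_6=-E^2B,\qquad S_1=-E^2C,\qquad S_2=-E^2D,
\end{equation}
and
\begin{equation}\label{eq:ABCD}
    A-B-C-D=(RN)^2.
\end{equation}
\end{lemma}

\begin{proof}
Index the four terms in \eqref{eq:Winquist}, in order, by
\[
    (m,n)=(-6i-3,-6j-1),\quad(-6i-3,6j+1),\quad(-6j-1,-6i-3),\quad(6j+1,-6i-3).
\]
These list once each the pairs of odd integers with exactly one entry divisible by $3$, which are the odd pairs with $\omega(m^2-n^2)\ne0$. Since $\psi(-6i-3)=(-1)^i$ and $\psi(\pm(6j+1))=\pm(-1)^j$, identity \eqref{eq:Winquist} reads
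\[
    E^2\,\theta(x,y,xy,x/y)=\sum_{m,n\text{ odd}}\psi(mn)\,\omega(m^2-n^2)\,x^{(m+3)/2}y^{(n+1)/2}q^{17(m^2+n^2-10)/24}.
\]
Take $x=q^{4k}$ and $y=q^k$ with $k\in\zz$, and substitute
\[
    X=4m+n+6k,\qquad Y=4n-m.
\]
As $X+4Y=17n+6k$, this is a bijection from the odd pairs $(m,n)$ onto the odd pairs $(X,Y)$ with $X+4Y\equiv6k\pmod{17}$. We have $XY\equiv-m(n+2k)\pmod4$ and $XY\equiv-(m^2-n^2)\pmod3$, so that
\[
    \psi(mn)\,\omega(m^2-n^2)=(-1)^k\xi(XY).
\]
Also $X^2+Y^2=17(m^2+n^2)+12k(4m+n)+36k^2$, so the exponent of $q$ is
\[
    2k(m+3)+\frac{k(n+1)}2+\frac{17(m^2+n^2-10)}{24}=\frac{X^2+Y^2-2}{24}-\frac{3k^2-13k+14}{2}.
\]
Therefore
\[
    S_{6k}=(-1)^kq^{(3k^2-13k+14)/2}E^2\,[k,3k,4k,5k].
\]
Taking $k=0$ gives $S_0=0$. Taking $k=1,2,3,6$ and using \eqref{eq:rules} gives
\begin{align*}
    S_6&=-q^2E^2[1,3,4,5]=-E^2B, & S_{12}&=E^2[2,6,8,10]=E^2A,\\
    S_{18}&=-qE^2[3,9,12,15]=-E^2C, & S_{36}&=q^{22}E^2[6,18,24,30]=-E^2D.
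\end{align*}
Since $S_{12}=S_3$, $S_{18}=S_1$ and $S_{36}=S_2$, this is \eqref{eq:Sproducts}.

Finally, squaring \eqref{eq:Euler} and using $S_0=0$ and $S_{hj}=S_j$, we find that
\[
    4(q;q)_\infty^2=\sum_{j=0}^{16}S_j=4(S_1+S_2+S_3+S_6)=4E^2(A-B-C-D),
\]
and \eqref{eq:ABCD} follows from \eqref{eq:products}.
\end{proof}

\section{Formulae for \tops{$\Phi$ and $\Phi^\dag$}{the generating functions}}\label{sec:Phi}

\begin{lemma}\label{lem:threeterm}
For all $\delta,\eps\in\{\pm1\}$, one has
\[
    N_{\delta\eps}-A_\eps=\eps B_\delta\qquad\text{and}\qquad C_\delta-D_\eps=\eps q^2R_{\delta\eps}.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:Weierstrass}, take $(x,y,u,v)$ to be $(q^8,\delta\eps q^2,\delta q^4,\eps q)$ and then $(q^7,\delta q^5,\delta\eps q^6,\eps q^3)$. This gives
\begin{align*}
    [10,6,5,3]_{\delta\eps}-[9,7,6,2]_\eps&=\eps q^2\,[3,1,12,4]_\delta,\\
    [12,2,9,3]_\delta-[10,4,11,1]_\eps&=\eps q\,[8,2,13,1]_{\delta\eps}.
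\end{align*}
Multiply the second equation by $q$, and apply $[17-j]_\pm=[j]_\pm$ to both.
\end{proof}

The next lemma is the Frye--Garvan identity \eqref{eq:FG}, multiplied through by $RN$.

\begin{lemma}\label{lem:FG}
One has $\dfrac1{R_-}-\dfrac{q^2}{N_-}=RN$.
\end{lemma}

\begin{proof}
The cases $\delta\eps=-1$ of Lemma \ref{lem:threeterm} are
\[
    A_-=N_-+B,\qquad B_-=N_--A,\qquad C_-=q^2R_-+D,\qquad D_-=q^2R_-+C.
\]
Substituting these into \eqref{eq:products}, we obtain
\begin{align*}
    q^2R_-N_-&=A_-B_-=N_-^2-(A-B)N_--q^2RN,\\
    q^2R_-N_-&=C_-D_-=q^4R_-^2+q^2(C+D)R_-+q^2RN.
\end{align*}
Dividing these by $N_-$ and $q^2R_-$, respectively, gives two expressions for $N_--q^2R_-$, namely
\[
    A-B+\frac{q^2RN}{N_-}=N_--q^2R_-=C+D+\frac{RN}{R_-}.
\]
Hence $RN(1/R_--q^2/N_-)=A-B-C-D$, which equals $(RN)^2$ by \eqref{eq:ABCD}.
\end{proof}

\begin{proposition}\label{prop:formulae}
One has
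\begin{align}
    q^2\Phi&=\frac1{R(q^2)}-\frac{S_3-S_6}{E^2},\label{eq:PhiFormula}\\
    q^2\Phi^\dag&=\frac{q^4}{N(q^2)}+\frac{S_2-S_1}{E^2}.\label{eq:DagFormula}
\end{align}
\end{proposition}

\begin{proof}
Dividing the identity of Lemma \ref{lem:FG} by $R$ and by $N$, and recalling \eqref{eq:Phi}, we have
\[
    q^2\Phi=\frac1{R(q^2)}-N\qquad\text{and}\qquad\Phi^\dag=\frac{q^2}{N(q^2)}+R.
\]
By the case $\delta=\eps=1$ of Lemma \ref{lem:threeterm}, together with \eqref{eq:Sproducts},
\[
    N=A+B=\frac{S_3-S_6}{E^2}\qquad\text{and}\qquad q^2R=C-D=\frac{S_2-S_1}{E^2}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Let $n$ be odd with $1-24n\in H$ modulo $17$, and compare coefficients of $q^{n+2}$ in \eqref{eq:PhiFormula}. The left side gives $\fp(n,\chi)$, and the even function $1/R(q^2)$ contributes nothing. For every $\ell\equiv n+2\pmod{17}$ we have
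\begin{equation}\label{eq:ell}
    24\ell+2\equiv-(1-24n)\pmod{17}.
\end{equation}
As $-1\in H$, this lies in $H=3\cdot6\cdot H$, so the coefficient of $q^\ell$ in $S_3-S_6$ is zero by Lemma \ref{lem:symmetry}. Because $E^{-2}$ is a power series in $q^{17}$, the coefficient of $q^{n+2}$ in $(S_3-S_6)/E^2$ is zero as well. Thus $\fp(n,\chi)=0$.

Lastly, $1-24n\equiv1,4,-4,-1\pmod{17}$ precisely when $n\equiv0,2,8,10\pmod{17}$, respectively, and the odd such $n$ are those with $n\equiv17,19,25,27\pmod{34}$.\qed

\section{The vanishings of \tops{$\fp(n,-\tjac{\cdot}{17})$}{p(n,-(./17))}}\label{sec:dagger}

\begin{proof}[Proof of Theorem \ref{thm:dagger}]
Let $n$ be odd with $1-24n\in2H$ modulo $17$. By \eqref{eq:ell} and Lemma \ref{lem:symmetry}, the series $S_2-S_1$ has no term $q^\ell$ with $\ell\equiv n+2\pmod{17}$, and hence neither does $(S_2-S_1)/E^2$. Since $q^4/N(q^2)$ is even, comparing coefficients of $q^{n+2}$ in \eqref{eq:DagFormula} gives $\fp(n,-\chi)=0$.

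Here $1-24n\equiv-8,2,-2,8\pmod{17}$ precisely when $n\equiv11,12,15,16\pmod{17}$, respectively, and the odd such $n$ are those with $n\equiv11,15,29,33\pmod{34}$.
\end{proof}

\begin{remark}
The same comparisons evaluate the terms of even index in these classes modulo $17$, since then only the first summands in \eqref{eq:PhiFormula} and \eqref{eq:DagFormula} contribute. If $n$ is even and $1-24n\in H$, then $\fp(n,\chi)$ is the number of partitions of $\frac n2+1$ into quadratic residues modulo $17$. If $n$ is even and $1-24n\in2H$, then $\fp(n,-\chi)$ is the number of partitions of $\frac n2-1$ into quadratic nonresidues modulo $17$.
\end{remark}

\end{document}
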